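\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{A short proof of the stability of the Pr\'ekopa-Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{REMARK}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the Ball-B\"or\"oczky stability theorem
for the Pr\'ekopa-Leindler inequality on the line, with the optimal exponent
and an explicit constant.
\end{abstract}

\section{The problem}

This note concerns near equality in the following theorem of
A. Pr\'ekopa \cite{Pre71} and L. Leindler \cite{Lei72}.

\begin{theo}[Pr\'ekopa-Leindler]
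Let $m,f,g:\R\to[0,\infty)$ be integrable, and suppose that
\begin{equation}
\label{PLcond}
m\left(\frac{r+s}2\right)\geq\sqrt{f(r)g(s)}
\quad\mbox{for all $r,s\in\R$.}
\end{equation}
Then $\int_\R m\geq\sqrt{\int_\R f\cdot\int_\R g}$.
\end{theo}

By a result of S. Dubuc \cite{Dub77}, equality with positive integrals forces
the three functions to agree a.e. with multiples of translates of one
log-concave function. K.M. Ball and K.J. B\"or\"oczky \cite[Theorem~1.2]{BB10}
made this quantitative for log-concave $m$. They showed that if equality holds
up to a factor $1+\varepsilon$, then $f$ and $g$ are within relative $L_1$
distance $c\sqrt[3]{\varepsilon}|\ln\varepsilon|^{\frac43}$ of multiples of
translates of $m$, where $c$ is an absolute constant.

We prove their theorem in the stronger form below. Call $m$ {\it unimodal},
with mode $t_0\in\R$, if it is non-decreasing on $(-\infty,t_0)$ and
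non-increasing on $(t_0,\infty)$. Every integrable log-concave function is
unimodal.

\begin{theo}
\label{PLstab}
Let $m,f,g:\R\to[0,\infty)$ have finite positive integrals and satisfy
(\ref{PLcond}). Suppose that $m$ is log-concave, or merely unimodal, and that
$$
\int_\R m\leq(1+\varepsilon)\sqrt{\int_\R f\cdot\int_\R g}
$$
for some $\varepsilon>0$. Then, with $a=\sqrt{\int_\R f/\int_\R g}$ and a
suitable $b\in\R$,
\begin{eqnarray*}
\int_\R|f(t)-a\,m(t+b)|\,dt&\leq&
\min\{4\sqrt{\varepsilon},2\}\cdot a\int_\R m,\\
\int_\R|g(t)-a^{-1}m(t-b)|\,dt&\leq&
\min\{4\sqrt{\varepsilon},2\}\cdot a^{-1}\int_\R m.
\end{eqnarray*}
\end{theo}

\begin{remark}
Since $\min\{4\sqrt{\varepsilon},2\}\leq4\sqrt[3]{\varepsilon}$, the estimate
of \cite{BB10} follows for all $\varepsilon$ outside any fixed neighbourhood of
$1$. For instance, $c=7$ works whenever $\varepsilon\notin(\frac12,2)$.
Some such exclusion is implicit in \cite{BB10}, because the bound there
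vanishes at $\varepsilon=1$ (see Example~\ref{exa}).
\end{remark}

The optimal order $\sqrt{\varepsilon}$ is due to A. Figalli and J.P.G. Ramos
\cite[Theorem~2]{FR25}, whose argument is the closest to ours. They use the
reduction in \cite{BB10}, which replaces $f$ and $g$ by their log-concave hulls
and deduces closeness to $m$ from closeness of the hulls. Pointwise estimates
for log-concave densities then show that the monotone transportation map $T$
between the hulls is bi-Lipschitz once small tails are removed, and a trace
inequality bounds the $L_1$ distance in terms of $|T'-1|$.
A. Figalli, P. van Hintum and M. Tiba \cite{FHT25} obtained the order
$\sqrt{\varepsilon}$ for arbitrary functions in every dimension, and
J.M. Machado and J.P.G. Ramos \cite{MR26} recently simplified their proof.
These two papers prove much more than Theorem~\ref{PLstab}, and both rely on
the stability of the Brunn-Minkowski inequality.

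We keep the scheme of transportation followed by a trace-type estimate, which
was used for convex bodies by A. Figalli, F. Maggi and A. Pratelli
\cite{FMP09}. What we change is that both $f$ and $g$ are compared directly
with $m$, in the variable of $m$. We write the pairs of points matched by $T$
as $t+\varphi(t)$ and $t-\varphi(t)$. Then $|\varphi'|\leq1$ however large or
small $T'$ is, so no tails have to be removed. Moreover, the trace-type
estimate is applied to $m$, which is unimodal by assumption, so neither hulls
nor estimates for log-concave densities are needed. The estimate is proved in
Section~\ref{secunimodal}, and $\varphi$ is constructed in
Section~\ref{sectrans}. In Section~\ref{secmainproof}, one application of the
Cauchy-Schwarz inequality joins the two.

\section{An elementary property of unimodal functions on $\R$}
\label{secunimodal}

We write $u_\pm=\max\{\pm u,0\}$, and $|A|$ for the Lebesgue measure of a set
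$A$. We will use the substitution rule (see W. Rudin \cite[Chapter~7]{Rud87}):
if $x:\R\to\R$ is non-decreasing and Lipschitz, $h\geq0$ is Borel, and
$p\leq q$, then
\begin{equation}
\label{subst}
\int_p^q h(x(t))\,x'(t)\,dt=\int_{x(p)}^{x(q)}h.
\end{equation}

The following lemma bounds the cost of replacing a variable displacement by its
value at the mode. It plays the role of the trace inequality in
\cite[Section~2.2]{FR25}, where the displacement is also anchored at the mode.
The proof slices $m$ into intervals, as in Khinchine's representation of
unimodal distributions.

\begin{lemma}
\label{freeze}
Let $m\geq0$ be integrable and unimodal with mode $t_0$, and let $\varphi$ be a
Lipschitz function such that $x(t)=t+\varphi(t)$ is non-decreasing. Then every
Borel set $A\subset\R$ satisfies
$$
\int_\R\ind_A(t+\varphi(t))\,m(t)\,dt\leq
\int_\R\ind_A(t+\varphi(t_0))\,m(t)\,dt+\int_\R|\varphi'|\,m.
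$$
\end{lemma}
\proof Translating the variable and the set $A$, we arrange that $t_0=0$ and
$\varphi(0)=0$. We have $m=\int_0^\infty\ind_{\{m>\lambda\}}\,d\lambda$, and up
to a null set, each $\{m>\lambda\}$ is an interval $[p,q]$ with
$p\leq0\leq q$. By Fubini's theorem, it suffices to treat $m=\ind_{[p,q]}$.

Since $1-x'=-\varphi'$, we have $\ind_A(x)\leq\ind_A(x)\,x'+(\varphi')_-$ a.e.,
and so (\ref{subst}) gives
$$
\int_p^q\ind_A(x(t))\,dt\leq\big|A\cap[x(p),x(q)]\big|+\int_p^q(\varphi')_-.
$$
Since $x(q)-q=\int_0^q\varphi'$ and $p-x(p)=\int_p^0\varphi'$, we also have
$$
\big|A\cap[x(p),x(q)]\big|\leq\big|A\cap[p,q]\big|+\int_p^q(\varphi')_+.
$$
These two inequalities add up to the claim. \proofbox

\section{The transportation map seen from the midpoint}
\label{sectrans}

Matching points that cut off equal masses is the classical way to prove
inequalities of this type, going back at least to R. Henstock and A.M. Macbeath
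\cite{HM53}. We parametrize the matched pairs by their midpoint. This is
G.J. Minty's device \cite{Min62} for turning a monotone relation into a
Lipschitz function. The densities are allowed to have gaps in their supports.

\begin{lemma}
\label{midpoint}
Let $f$ and $g$ be Borel probability densities on $\R$. There exist a
$1$-Lipschitz function $\varphi$ and a probability density $w$ such that
$x(t)=t+\varphi(t)$ and $y(t)=t-\varphi(t)$ satisfy
\begin{equation}
\label{jacobian}
w(t)=f(x(t))\,x'(t)=g(y(t))\,y'(t)\quad\mbox{for a.e. $t$,}
\end{equation}
and for every Borel set $A\subset\R$,
\begin{equation}
\label{push}
\int_Af=\int_\R\ind_A(x(t))\,w(t)\,dt,\qquad
\int_Ag=\int_\R\ind_A(y(t))\,w(t)\,dt.
\end{equation}
\end{lemma}
\proof Let $F(r)=\int_{-\infty}^rf$ and $G(s)=\int_{-\infty}^sg$. For fixed
$t$, the function $u\mapsto F(t+u)-G(t-u)$ is continuous and non-decreasing,
with limits $\pm1$ at $\pm\infty$. Let $\varphi(t)$ be its largest zero. Then
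\begin{eqnarray*}
x(t)&=&\max\{r:\,F(r)\leq G(2t-r)\},\\
y(t)&=&\min\{s:\,F(2t-s)\leq G(s)\}.
\end{eqnarray*}
As $t$ increases, the first set grows and the second shrinks. Thus $x$ and $y$
are both non-decreasing, which says exactly that $\varphi$ is $1$-Lipschitz.

Put $W(t)=F(x(t))=G(y(t))$. By (\ref{subst}), both $f(x)x'$ and $g(y)y'$ have
integral $W(q)-W(p)$ over any interval $[p,q]$. Hence they agree a.e., and
(\ref{jacobian}) defines $w$. Whatever the sign of $\varphi(t)$, the value
$W(t)$ lies between $F(t)$ and $G(t)$, so $W$ tends to $0$ at $-\infty$ and to
$1$ at $+\infty$. Therefore $\int_\R w=1$, and the intervals $x(\R)$ and
$y(\R)$ carry all the mass of $f$ and $g$, respectively. Now (\ref{push})
follows by applying (\ref{subst}) to $\ind_Af$ and $\ind_Ag$, and letting
$p\to-\infty$ and $q\to\infty$. \proofbox

\section{The proof of Theorem~\ref{PLstab}}
\label{secmainproof}

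Setting $f$ and $g$ equal to zero on a suitable null set makes them Borel, and
preserves (\ref{PLcond}). After dividing $f$, $g$ and $m$ by $\int f$, $\int g$
and $\sqrt{\int f\cdot\int g}$, respectively, we are reduced to the case
$$
\int_\R f=\int_\R g=1,\qquad a=1,\qquad M:=\int_\R m\leq1+\varepsilon.
$$
Take $\varphi$ and $w$ from Lemma~\ref{midpoint}, and put $b=-\varphi(t_0)$,
where $t_0$ is a mode of $m$.

Multiplying the two expressions in (\ref{jacobian}) and using (\ref{PLcond}),
we get
$$
w^2=f(x)g(y)\,(1-\varphi'^2)\leq m^2\,(1-\varphi'^2)\quad\mbox{a.e.}
$$
Thus $w\leq m$ a.e. and $M\geq1$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\label{CS}
\int_\R|\varphi'|\,m\leq\int_\R\sqrt{(m-w)(m+w)}\leq\sqrt{(M-1)(M+1)}.
\end{equation}
Using in turn (\ref{push}), $w\leq m$, Lemma~\ref{freeze} and (\ref{CS}), we
find that every Borel set $A$ satisfies
\begin{equation}
\label{key}
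\int_Af\leq\int_\R\ind_A(t+\varphi(t))\,m(t)\,dt
\leq\int_Am(t+b)\,dt+\sqrt{M^2-1}.
\end{equation}
Choose $A=\{t:\,f(t)>m(t+b)\}$. As $|u|=2u_+-u$, we obtain
\begin{eqnarray*}
\int_\R|f(t)-m(t+b)|\,dt&\leq&2\sqrt{M^2-1}+M-1\\
&\leq&(2\sqrt2+1)\sqrt{M(M-1)}\ \leq\ 4\sqrt{\varepsilon}\,M.
\end{eqnarray*}
The left hand side is also at most $1+M\leq2M$. The same argument, with $g$,
$-\varphi$ and $-b$ in place of $f$, $\varphi$ and $b$, gives the estimate for
$g$. \proofbox

The two variants of the theorem mentioned in \cite{BB10} follow in the same
way.

\begin{remark}
{\rm If $f$ and $g$ are log-concave, then Theorem~\ref{PLstab} holds with no
assumption on the shape of $m$. Indeed,
$\tilde m(t)=\sup_u\sqrt{f(t+u)g(t-u)}$ is then log-concave and satisfies
(\ref{PLcond}). Since $\tilde m\leq m$, the bound on $\int_Af$ given by
(\ref{key}) for $\tilde m$ implies the one for $m$, and likewise for $g$.}
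\end{remark}

\begin{remark}
{\rm Let $0<\alpha\leq\beta$ with $\alpha+\beta=1$, and replace (\ref{PLcond})
by $m(\alpha r+\beta s)\geq f(r)^\alpha g(s)^\beta$. As above, let $m$ be
unimodal, $\int f=\int g=1$ and $M\leq1+\varepsilon$. Taking for $\varphi(t)$
the largest zero of $u\mapsto F(t+\beta u)-G(t-\alpha u)$, the proof of
Lemma~\ref{midpoint} yields non-decreasing Lipschitz maps $x=t+\beta\varphi$
and $y=t-\alpha\varphi$ satisfying (\ref{jacobian}) and (\ref{push}). Put
$d=|\sqrt{x'}-\sqrt{y'}|$ and $\eta=\varepsilon/\alpha$. Since
$\alpha x'+\beta y'=1$, the AM-GM inequality gives
$$
w\leq m\,(x')^\alpha(y')^\beta\leq
m\left(2\alpha\sqrt{x'y'}+(\beta-\alpha)y'\right)=m\,(1-\alpha d^2),
$$
so $\int d^2m\leq\eta$. As $\min\{x',y'\}\leq1$, we have
$|\varphi'|=|x'-y'|\leq d^2+2d$, and hence
$\int|\varphi'|\,m\leq\eta+2\sqrt{M\eta}$. Applying Lemma~\ref{freeze} to
$\beta\varphi$ and $-\alpha\varphi$, we conclude as before that
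$$
\int_\R|f(t)-m(t+\beta b)|\,dt\quad\mbox{and}\quad
\int_\R|g(t)-m(t-\alpha b)|\,dt
$$
are both at most
$\min\{2\eta+4\sqrt{M\eta}+\varepsilon,\,2M\}\leq7\sqrt{\varepsilon/\alpha}\,M$.
This is the dependence on $\alpha$ found in \cite{FR25}.}
\end{remark}

\section{Appendix - An example}

The following is a variant of an example in \cite{FHT25}.

\begin{example}
\label{exa}
{\rm For $\delta\in(0,1)$, the functions
$$
f=\frac{\ind_{[0,1+\delta]}}{1+\delta},\qquad
g=\frac{\ind_{[0,1-\delta]}}{1-\delta},\qquad
m=\frac{\ind_{[0,1]}}{\sqrt{1-\delta^2}}
$$
satisfy (\ref{PLcond}), with $\int f=\int g=1$ and
$M=\int m=(1-\delta^2)^{-1/2}$. For arbitrary $a>0$ and $b\in\R$, let
$D=\int_\R|f(t)-a\,m(t+b)|\,dt$. Comparing supports gives
$D\geq\frac{\delta}{1+\delta}$, and comparing integrals gives $aM\leq1+D$.
Together these imply
$$
D\geq\frac{\delta}3\cdot a\int_\R m.
$$
Since $M-1\sim\delta^2/2$ as $\delta\to0$, the order $\sqrt{\varepsilon}$ in
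Theorem~\ref{PLstab} cannot be improved. For $\delta=\frac12$, the hypotheses
hold with every $\varepsilon\geq\frac16$, so no valid bound can tend to zero as
$\varepsilon\to1$.}
\end{example}

\end{document}
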